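# Stable flexibility in complexity one and the Makar-Limanov invariant of trinomial varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the normal affine varieties $X$ with a torus action of complexity one for which $X\times\mathbb A^n$ is flexible for some $n$. For trinomial varieties $n=3$ suffices. For example, the rigid surface $x^2+y^3+z^5=0$ becomes flexible after multiplication by $\mathbb A^3$. We also compute the Makar-Limanov invariant of every trinomial variety without free variables and decide when such a variety is flexible. The answer differs from the one predicted by homogeneous derivations.

## 1. Results

The ground field $k$ is algebraically closed of characteristic zero, and varieties are irreducible. Locally nilpotent derivations (LNDs) of an affine variety $X$ are the vector fields of its $\mathbb G_a$-actions. These actions generate a group $\operatorname{SAut}X$, whose ring of invariants is the Makar-Limanov invariant $\operatorname{ML}(X)$.

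The variety $X$ is *rigid* if $\operatorname{ML}(X)=\mathcal O(X)$, and *stably rigid* if $\operatorname{ML}(X\times\mathbb A^n)=\mathcal O(X)$ for all $n$. A smooth point of a quasi-affine variety is *flexible* if the fields of $\mathbb G_a$-actions span its tangent space. The variety is *flexible* if all its smooth points are. For affine $X$ of dimension at least two, this means that $\operatorname{SAut}X$ is infinitely transitive on $X_{\rm reg}$ [AFKKZ]. We call $X$ *stably flexible* if some $X\times\mathbb A^n$ is flexible.

### Varieties of complexity one

Let a torus $T$ of dimension $\dim X-1$ act effectively on a normal affine variety $X$. Let $\pi\colon X\dashrightarrow C$ be the rational quotient, with $C$ a smooth projective curve. For $p\in C$ let $m_p$ be the least multiplicity of a component of the divisor $\pi^*p$, with $m_p=\infty$ if $\pi^*p=0$.

**Theorem A.** *The following are equivalent.*

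1. *$X$ is stably flexible.*
2. *There is a dominant morphism $\mathbb A^N\to X_{\rm reg}$ for some $N$.*
3. *$\mathcal O(X)^\times=k^\times$, $C\cong\mathbb P^1$, and $\sum_p(1-1/m_p)<2$.*

### Trinomial varieties

Fix pairwise non-proportional linear forms $\ell_0,\dots,\ell_r$ in $A,B$, where $r\ge2$. Fix $r+1$ disjoint finite sets of variables, called *blocks*, at most one of them empty. Let $M_i$ be a monomial involving exactly the variables of block $i$. Put
$$Y=\operatorname{Spec}k[A,B,\text{variables}]\big/\big(M_i-\ell_i(A,B):0\le i\le r\big).$$
The word "variable" will never refer to $A$ or $B$. The varieties $Y\times\mathbb A^d$ are the trinomial varieties of [HW, KR], with $d$ free variables. Type 1 is the case of an empty block. They are normal complete intersections [HW, Theorem 1.2].

Let $m_i$ be the least exponent in $M_i$, with $m_i=\infty$ for an empty block. A variable of block $i$ with exponent $m_i$ is *minimal*. Block $i$ is *light* if $m_i=1$ and *heavy* otherwise. It is *even* if $m_i=2$ and all its exponents are even. Let $h$ be the number of heavy blocks. Call $Y$ *platonic* if $\sum(1-1/m_i)<2$.

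The rigidity criterion of [EGS] says:

> $Y$ is non-rigid if and only if either $h\le2$, or $h=3$, no block is empty and at least two blocks are even.

For non-rigid $Y$, call a block *tight* in the following two cases:

- it is light, and either $h=3$, or $h=2$ and the heavy blocks are not both even;
- it is even, $h=3$, and exactly two blocks are even.

A variable is *frozen* if it is a non-minimal variable of a tight block that has only one minimal variable.

**Theorem B.**

1. *If $Y$ is not platonic, it is stably rigid.*
2. *If $Y$ is platonic, $Y\times\mathbb A^3$ is flexible.*
3. *If $Y$ is non-rigid, $Y\times\mathbb A^1$ is flexible.*
4. *If $Y$ is non-rigid, $\operatorname{ML}(Y)$ is the polynomial ring in the frozen variables, and $Y$ is flexible if and only if there are none.*

For rigid $Y$, Makar-Limanov's theorem gives $\operatorname{ML}(Y\times\mathbb A^1)=\mathcal O(Y)$ [Fr, Theorem 2.24]. So flexibility and the Makar-Limanov invariant of $Y\times\mathbb A^d$ are now determined in every case but one: $Y$ rigid and platonic, with $d=2$. We do not settle that case.

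Part 4 shows, for example, that $xyu^2=z^2-1$ is flexible. Yet all its torus-homogeneous LNDs kill $u$, by [KR].

### A general descent theorem

**Theorem C.** *Let $X$ be an affine variety. Suppose that $X_{\rm reg}$ is covered by open sets, each carrying a vector bundle with flexible total space. Then $X$ is stably flexible.*

**Corollary D.**

1. *$V/G$ is stably flexible for every finite group $G\subset\operatorname{GL}(V)$.*
2. *If $X$ is a normal affine cone over a smooth projective variety covered by open affine spaces, then $X\times\mathbb A^2$ is flexible.*
3. *A normal complex affine surface $X$ is stably rigid if and only if $X_{\rm reg}$ has logarithmic Kodaira dimension $\bar\kappa\ge0$.*

Part 2 applies to cones over all smooth projective rational surfaces. These include cones over smooth cubic surfaces, which are rigid [CPW].

### Previous work

Affine toric varieties with only constant units are flexible [AKZ]. In complexity one, homogeneous LNDs were classified by Liendo [Li] and made explicit for trinomial varieties by Krasikov and Rassolov [KR].

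Sufficient conditions for flexibility of trinomial varieties are given in [Ga, IV, Is]. The Makar-Limanov invariant was computed in cases where each light block has a single minimal variable [Ga, GS, KR]. Our proof that frozen variables lie in $\operatorname{ML}(Y)$ is the argument of [GS].

Gaifullin and Petrov [GP, Theorem 10.1] proved that $\operatorname{SAut}(Y\times\mathbb A^1)$ has an open orbit for non-rigid $Y$. They announce B(3) as forthcoming work of Petrov, and leave open the case of rigid $Y$ with $d>1$. We include a proof of B(3) because we need its method. Statement B(1) is a standard Mason–Stothers argument. Dubouloz [Du] found rigid surfaces, fibred by affine lines over $\mathbb P^1$, whose products with $\mathbb A^2$ are flexible in codimension one.

To our knowledge, Theorems A, B(2), B(4), C and Corollary D are new. The main new tool is a duality between trinomial varieties, built from rank two reflection groups (§5). We also use Danielewski's fibre product trick, Jouanolou's trick, and affine modifications [KZ].

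## 2. Tools

We use the following standard facts.

**(T1)** [Fr, Chapter 1] Let $\delta\ne0$ be an LND of a finitely generated domain $R$. Its kernel is factorially closed, and $f\mid\delta f$ implies $\delta f=0$. Inverting the nonzero elements of the kernel turns $R$ into a polynomial ring $K[\tau]$ over a field. For a $\mathbb Z$-grading of $R$, the lowest component of $\delta$ is an LND.

**(T2)** *Clearing denominators.* An LND $\delta$ of a localization $S^{-1}R$ kills $S$. Hence $s\delta$ is an LND of $R$ for some $s\in S$.

**(T3)** [AFKKZ, §1] Orbits of a group generated by connected algebraic groups of automorphisms are irreducible and locally closed. The group $\operatorname{SAut}X$ has an open orbit if and only if its rational invariants are constant. That orbit is the set of flexible points.

**(T4)** [FKZ] A smooth flexible quasi-affine variety remains flexible after removal of a closed subset of codimension at least two.

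**(T5)** A smooth surjective $\mathbb G_a$-invariant morphism is a $\mathbb G_a$-torsor if the action is simply transitive on its geometric fibres. Such torsors are trivial over affine bases. So if $E,E'\to U$ are $\mathbb G_a$-torsors with affine total spaces, then
$$E\times\mathbb A^1\cong E\times_UE'\cong E'\times\mathbb A^1 .$$
The first isomorphism is over $E$ and the second over $E'$. This is Danielewski's trick.

**Lemma 1.** *Let a torus $T$ act on a normal affine variety $X$ with $\mathcal O(X)^\times=k^\times$. Let $U\subset X$ be open, with complement of codimension at least two. Suppose that no proper irreducible closed subset meeting $U$ is stable under both $T$ and $G=\operatorname{SAut}X$. Then all points of $U$ are flexible.*

*Proof.* By (T3), $U$ lies in an open $GT$-orbit $O$. It suffices to prove $k(X)^G=k$. Indeed, the open $G$-orbit is then $T$-stable, because $T$ normalizes $G$, and so it equals $O$.

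Let $f\in k(X)^G$. Regard $\varphi(t,x)=f(tx)$ as a rational function of $t\in T$ over $k(X)$. Write it as $P/Q$ with coprime polynomials $P,Q$ in $t$, normalized so that a chosen coefficient of $Q$ is $1$.

We have $\varphi(t,gx)=\varphi(t,x)$ for $g\in G$, and $\varphi(t,sx)=\varphi(ts,x)$ for $s\in T$. By uniqueness of $P$ and $Q$, their coefficients are $G$-invariant and $T$-semi-invariant. The divisor of a nonzero coefficient therefore misses $O$, so the coefficient is a unit. Thus all coefficients are constant, and so is $f$. ∎

**Lemma 2.** *Let $\varphi\colon\mathbb A^1\to\mathbb P^1$ be a nonconstant morphism over a field of characteristic zero. Let $p_i$ be finitely many distinct rational points. Suppose that every point of $\varphi^{-1}(p_i)$ has multiplicity at least $m_i\in\mathbb N\cup\{\infty\}$. Then $\sum(1-1/m_i)<2$.*

*Proof.* Extend $\varphi$ to $\mathbb P^1$, and let $D$ be its degree. The $p_i$ have at most $1+D\sum1/m_i$ geometric preimages in total. Riemann–Hurwitz gives $2D-2\ge D\sum(1-1/m_i)-1$. ∎

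## 3. Proofs of Theorem C and Corollary D

A *cylinder* is an open subset isomorphic to $Z\times\mathbb A^1$ with $Z$ affine. Let $\tau$ be the coordinate on $\mathbb A^1$. A nontrivial $\mathbb G_a$-action on a quasi-affine variety has a local slice, and hence a cylinder whose lines are orbits.

**Lemma 3.** *Let $X$ be affine, $U\subset X_{\rm reg}$ open, $\mathcal V\to U$ a vector bundle, and $\mathcal C\subset\mathcal V$ a cylinder. Then some $X\times\mathbb A^n$ has an LND $\delta$ with the following property. For every point of $\mathcal C$, with image $x\in X$, the image of $\partial/\partial\tau$ in $T_xX$ is a multiple of the projection of a value of $\delta$ at a point over $x$.*

*Proof.* Let $g_1,\dots,g_N$ generate the ideal of $X\setminus U$, and put $f=\sum g_it_i$. The affine variety
$$X_1=(X\times\mathbb A^N)_f\cong\mathbb G_m\times\{f=1\}$$
maps to $U$, and $\{f=1\}\to U$ is a torsor under a vector bundle. After base change to an affine variety, this torsor becomes a vector bundle.

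The pullback $\mathcal V_1$ of $\mathcal V$ to $X_1$ is a direct summand of a trivial bundle. So some $X_2=X_1\times\mathbb A^M$ is a vector bundle over $\mathcal V_1$. Let $\mathcal C_2\subset X_2$ be the preimage of $\mathcal C$; it is affine. Apply the first construction again, to $\mathcal C_2\subset X_2$.

We obtain a principal open subset $\mathcal C_3\subset X\times\mathbb A^n$ and a morphism $\mathcal C_3\to\mathcal C$ over $X$. This morphism is a composition of vector bundles and trivial $\mathbb G_m$-bundles.

By Lindel's theorem [Lin], vector bundles on $Z\times\mathbb A^1$ come from $Z$ when $Z$ is smooth and affine. Hence $\mathcal C_3\to\mathcal C$ is the product of a surjection $Z_3\to Z$ with the identity of $\mathbb A^1$. Apply (T2) to $\partial/\partial\tau$ on $\mathcal C_3$. ∎

*Proof of Theorem C.* Let $\mathcal V\to U$ be one of the given bundles. A general point of $\mathcal V$ lies in finitely many cylinders whose directions span its tangent space. Automorphisms act transitively on $\mathcal V$, so this holds at every point.

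By Lemma 3 and translations of $\mathbb A^n$, for each $x\in U$ the point $(x,0)$ is flexible in $X\times\mathbb A^n$ for all large $n$. Flexibility of a point is an open condition, so one $n$ works for all $x\in X_{\rm reg}$. ∎

*Proof of Corollary D.* (1) By the Chevalley–Shephard–Todd theorem we may assume that $G$ contains no reflections. Then the free locus $V_0$ has complement of codimension at least two, and $(V/G)_{\rm reg}=V_0/G$.

For an equivariant polynomial map $F\colon V\to V$, the actions $(v+\tau F(w),w)$ and $(v,w+\tau F(v))$ descend to $(V\times V)/G$. The value of $F$ at a point of $V_0$ can be prescribed arbitrarily. So $(V_0\times V)/G$ lies in one $\operatorname{SAut}$-orbit, and it is flexible by (T4). It is a vector bundle over $V_0/G$, and Theorem C applies.

(2) Let $s$ be a point of a chart $\mathbb A^m$, and let $U\cong\mathbb A^m\times\mathbb G_m$ be the preimage of the chart in $X\setminus\{0\}$. Choose homogeneous $g_1,g_2$ vanishing on $X\setminus U$ whose common zero set $Z\subset\mathbb A^m$ has codimension at least two and misses $s$.

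A general linear projection $\mathbb A^m\to\mathbb A^{m-1}$ is finite on $Z$ and separates $s$ from $Z$. Choose a polynomial $g$ on $\mathbb A^{m-1}$ vanishing on the image of $Z$ but not at the image of $s$. Inverting first $g_1t_1+g_2t_2$ and then $g$ gives a principal open subset of $X\times\mathbb A^2$ isomorphic to $U_g\times\mathbb G_m\times\mathbb A^1$.

By (T2), translation along the projection yields an LND of $X\times\mathbb A^2$. Thus the projections of LNDs span $T_s\mathbb A^m$. Lemma 1, applied to the grading torus and $(X\setminus\{0\})\times\mathbb A^2$, finishes the proof. (If the vertex is smooth, $X$ is an affine space.)

(3) An LND of $X\times\mathbb A^n$ that does not kill $\mathcal O(X)$ gives a dominant morphism $Z\times\mathbb A^1\to X_{\rm reg}$ with $Z$ a smooth curve. Then $\bar\kappa(X_{\rm reg})=-\infty$.

Conversely, let $\bar\kappa(X_{\rm reg})=-\infty$. The boundary of $X_{\rm reg}$ is not negative definite, since $X$ is affine, so the Miyanishi–Tsunoda theorem [MT] applies. It gives two possibilities. Either $X_{\rm reg}$ contains a cylinder, or an open subset $U\subset X_{\rm reg}$ has a proper birational morphism onto the complement of a finite set in $(\mathbb A^2\setminus0)/G$. Here $G\subset\operatorname{GL}_2$ is finite and acts freely on $\mathbb A^2\setminus0$.

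In the second case the morphism is an isomorphism, because $X$ contains no complete curves. The action $(v+\tau w,w)$ on $(\mathbb A^2\times\mathbb A^2)/G$ has a cylinder that avoids any given closed subset of codimension two. So there is a cylinder in a vector bundle over $U$ whose general line is not contracted in $U$. In both cases Lemma 3 applies. ∎

## 4. Moving the variables of a trinomial variety

Let $Y^\circ\subset Y$ be the open set where $(A,B)\ne(0,0)$. It is smooth, its complement has codimension at least two, and at most one $M_i$ vanishes at each of its points.

Let $\mathbb H$ be the group of diagonal transformations that multiply all $M_i$ by a common factor. It has dimension $\dim Y-1$. For a nonempty subset $J$ of one block, let $Y_J\subset Y^\circ$ be the set of points where exactly the variables in $J$ vanish. Then $Y_J$ is a single $\mathbb H$-orbit. Indeed, for two of its points the pairs $(A,B)$ are proportional. The ratios of their nonzero coordinates extend to an element of $\mathbb H$ by a suitable choice of scalars on $J$.

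We say that an LND $\delta$ of $Y\times\mathbb A^d$ *moves the variable $\xi$ at* $p\in Y$ if $\delta\xi$ is nonzero at some point over $p$.

A *tuple* is a choice of one variable $x_i$ in each nonempty block. The other variables are *parameters*. We write $M_i=c_ix_i^{e_i}$, and put $e_i=\infty$ for an empty block. The tuple is *platonic* if $\sum(1-1/e_i)<2$, and *minimal* if all $x_i$ are minimal. It is *admissible* if, after renumbering the blocks, it is of one of the following two kinds. The accompanying derivations are known [Ga, KR].

**Kind I:** $e_i=1$ for $i\ge2$, and block $1$ is nonempty. For $i\ge2$ write $M_i=a_iM_0+b_iM_1$, and put $c=c_2\cdots c_r$. Define
$$\delta x_1=c,\qquad \delta x_i=b_i\frac{c}{c_i}\frac{\partial M_1}{\partial x_1}\quad(i\ge2),\tag{I}$$
and let $\delta$ kill all other variables. This is a triangular LND.

**Kind II:** blocks $0,1$ are even, $e_0=e_1=2$, block $2$ is nonempty, and $e_i=1$ for $i\ge3$. Choose scalar multiples $\alpha=c_0'x_0$ and $\beta=c_1'x_1$ of $\sqrt{M_0}$ and $\sqrt{M_1}$ such that $M_2=\alpha^2-\beta^2$. For $i\ge3$ we have $M_i=a_i\alpha^2+b_i\beta^2$ with $a_ib_i(a_i+b_i)\ne0$. Put $c=c_0'c_1'c_3\cdots c_r$ and $M'=\partial M_2/\partial x_2$. Define
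$$\delta x_0=\frac{cM'}{c_0'},\quad \delta x_1=-\frac{cM'}{c_1'},\quad \delta x_2=2c(\alpha+\beta),\quad \delta x_i=2(a_i\alpha-b_i\beta)\frac{cM'}{c_i}\quad(i\ge3),\tag{II}$$
and let $\delta$ kill the parameters. Since $\delta(\alpha+\beta)=0$, this is an LND.

If $Y$ is non-rigid, the definitions show that minimal tuples are admissible. They also show that every variable belongs to an admissible tuple, except the non-minimal variables of tight blocks.

**Lemma 4.** *Fix an admissible tuple and a point $p\in Y^\circ$ with $M_i(p)=0$. Some LND of $Y$ kills the parameters and moves $x_i$ at $p$. For kind I it can be chosen to kill a monomial $M_j$ with $M_j(p)\ne0$.*

*Proof.* For kind I we may number the blocks so that $i\ne0$, and then use (I) with $j=0$.

For kind II use (II). The cases $i=0,1$ are immediate. If $i=2$, choose the sign of $\beta$ so that $\alpha+\beta\ne0$ at $p$. If $i\ge3$, the equations $a_i\alpha^2+b_i\beta^2=0$ and $a_i\alpha=b_i\beta$ cannot both hold at $p$, since they would give $a_i+b_i=0$. ∎

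**Lemma 5.** *If $p\in Y_{\rm reg}\setminus Y^\circ$, there is a tuple of kind I, consisting of variables that vanish at $p$, with $c(p)\ne0$. Thus (I) moves $x_1$ at $p$.*

*Proof.* All $M_i$ vanish at $p$. By smoothness the differentials $dM_i-d\ell_i$ are independent at $p$. So $dM_i(p)=0$ for at most two indices, which we place among $0,1$. For $i\ge2$ we can then write $M_i=c_ix_i$ with $x_i(p)=0\ne c_i(p)$. ∎

### A local model

Fix an admissible tuple and a block $i$, where $i\ge2$ for kind I and $i\ne2$ for kind II. Put $N=M_i$ if $e_i=1$, and $N=\sqrt{M_i}$ if $e_i=2$. Let $K$ be the field generated over $k$ by the parameters outside block $i$, with one exception stated in (c) below. Eliminating the variables that occur linearly, we obtain a localization of $\mathcal O(Y)$ of the form
$$R=\mathcal O(S)[\text{block }i]/(N-f),\qquad f\in\mathcal O(S),$$
where the $K$-variety $S$ and the function $f$ are as follows.

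- **(a)** Kind I, block $0$ empty, block $1$ equal to $\{x_1\}$. Then $S=\mathbb A^1_K$ with coordinate $z=x_1$, and $f=a+bz^{e_1}$ with $a,b\in k^\times$.
- **(b)** Kind I, block $0$ nonempty. Then $S=\mathbb A^2_K$ with coordinates $w=x_0$ and $w'=x_1$, and $f=aw^{e_0}+bw'^{e_1}$ with $a,b\in K^\times$.
- **(c)** Kind I, block $0$ empty, block $1$ containing a parameter $w$. We omit $w$ from $K$. Then $S=\mathbb A^2_K$ with coordinates $w$ and $w'=x_1$, and $f=a+bw^lw'^{e_1}$ with $a,b\in K^\times$.
- **(d)** Kind II. Put $w=\alpha+\beta$, $w'=\alpha-\beta$ and $z=x_2$. Then $S=\{ww'=c_2z^{e_2}\}$. Up to a scalar, $f$ is a product of one or two distinct factors $w-\lambda w'$ with $\lambda\in k^\times$.

In (b) and (c) put $z=ww'$. Then in cases (b)–(d):

> $(\ast)$ $S=\{ww'=P(z)\}$ with $P\ne0$ and $P(0)=0$. The curve $f=0$ is reduced and nonempty, and $w$ is nonconstant on each of its components.

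Let $J$ be a nonempty subset of block $i$. Let $\mathfrak p_J\subset R$ be the prime generated by $J$ and a minimal prime of $f$ in $\mathcal O(S)$. It is a scheme point of $Y_J$.

Suppose an LND $\delta$ of $Y\times\mathbb A^d$ satisfies $\delta u\notin\mathfrak p_J[t_1,\dots,t_d]$. Then $\delta$ moves $u$ at some closed point of $Y_J$. Hence at any prescribed point of $Y_J$, some $\mathbb H$-conjugate of $\delta$ moves $u$.

**Lemma 6.** *Fix an admissible tuple. Let a variable $\xi$ vanish at $p\in Y^\circ$. Some LND of $Y\times\mathbb A^1$ moves $\xi$ at $p$ and kills every parameter other than $\xi$.*

*Proof.* Let $\xi$ lie in block $i$. If replacing $x_i$ by $\xi$ gives an admissible tuple, use Lemma 4. Otherwise $\xi$ is a parameter and the local model applies.

Put $L=K$ in case (a), and $L=K(w)$ in the other cases. The primes $\mathfrak p_J$ survive the corresponding localization, which is the coordinate ring of
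$$D_\mu=\{x\mu=f(z)\}\subset\mathbb A_L^{\nu+2}.$$
Here $f\in L[z]$ is squarefree, and $\mu$ is a monomial involving all the parameters $u_1,\dots,u_\nu$ of block $i$. Put $U=u_1\cdots u_\nu$ and $D_U=\{x'U=f(z')\}$.

From the fibre product of $D_\mu$ and $D_U$ over $L[u]$, remove the set $\{U=0,\ z\ne z'\}$. This set is closed, because on $U=0$ both $z$ and $z'$ are roots of $f$. What remains is smooth over $D_U$, and $\mu\partial_z+f'(z)\partial_x$ acts simply transitively on its geometric fibres. So it is a $\mathbb G_a$-torsor over $D_U$, and symmetrically over $D_\mu$.

Hence $D_\mu\times\mathbb A^1\cong D_U\times\mathbb A^1$ over $L[u]$. On $D_U$ define an LND by
$$\delta u_j=f'(z'),\qquad \delta z'=x'U/u_j,\tag{1}$$
killing the other coordinates. The function $\delta u_j$ has no zero on $\{u_j=0\}$. Take $u_j=\xi$, transport $\delta$ to $D_\mu\times\mathbb A^1$, and clear denominators. ∎

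## 5. Duality

The simplest case explains the idea. Let $Y=\mathbb A^2/G$ with $G\subset\operatorname{SL}_2$ finite. The flexible affine variety $\operatorname{SL}_2/G$ is a $\mathbb G_a$-torsor over $Y\setminus0$ in two ways, through the two columns of a matrix. In the presence of parameters, the two bases become different trinomial varieties.

**Proposition 7.** *Fix a platonic tuple with $e_0,e_1,e_2\ge2$, so that these exponents are finite and $e_i=1$ for $i\ge3$. For a parameter $u$ of block $i$ with exponent $l_u$, define $l_u^\vee\in\{1,\dots,e_i\}$ by $l_u^\vee\equiv-l_u\pmod{e_i}$.*

*There are a trinomial variety $Y^\vee$ with the same parameters and with monomials*
$$M_i^\vee=y_i^{e_i}\prod_{u}u^{l_u^\vee}\qquad(u\text{ running over the parameters of block }i),$$
*an affine variety $E$, and two $\mathbb G_a$-torsors*
$$Y^\circ\longleftarrow E\longrightarrow (Y^\vee)^\circ$$
*under which the parameters correspond. The LND $\partial$ of the second torsor satisfies $\partial x_i\ne0$ at every point of $E$ where $M_i=0$.*

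*Proof.* **Step 1: a reflection group.** Let $V=k^2$. Let $\bar G\subset\operatorname{PGL}(V)$ be the finite polyhedral group of type $(e_0,e_1,e_2)$, and let $n$ be its order. The quotient map $\mathbb P(V)\to\mathbb P^1$ is given by a base-point-free pencil $\Pi$ of forms of degree $n$. It has three branch points, with indices $e_0,e_1,e_2$.

Choose a basis $A,B$ of $\Pi$ so that these branch points are the zeros of $\ell_0,\ell_1,\ell_2$. Then, for all $i$,
$$\ell_i(A,B)=P_i^{e_i},$$
where the $P_i$ are squarefree and pairwise coprime. The lines on which $P_i$ vanishes form one $\bar G$-orbit $\mathcal L_i$.

Every lift to $\operatorname{GL}(V)$ of an element of $\bar G$ acts on $\Pi$ by a scalar. Let $\Gamma$ be the group of lifts that act trivially. Its order is $n^2$, which is the degree of $k[V]$ over $k[A,B]$. So $k[V]^\Gamma=k[A,B]$, and $\Gamma$ is generated by reflections by the Chevalley–Shephard–Todd theorem.

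Write $P_i(\gamma v)=\chi_i(\gamma)P_i(v)$, where $\chi_i\colon\Gamma\to\mu_{e_i}$, and put $G=\bigcap\ker\chi_i$. The ring
$$k[P_0,P_1,P_2]\cong k[A,B,P_0,P_1,P_2]/(P_i^{e_i}-\ell_i:i\le2)$$
is a normal domain of degree $e_0e_1e_2$ over $k[A,B]$. By Galois theory it equals $k[V]^G$, and $(\chi_i)\colon\Gamma\to\prod\mu_{e_i}$ is surjective.

We shall use the following observation. Let $\gamma$ be a reflection with fixed line $L$, and let $F$ be a squarefree $\gamma$-semi-invariant form. Then $F\circ\gamma=(\det\gamma)F$ if $F$ vanishes on $L$, and $F\circ\gamma=F$ otherwise. The fixed line of a reflection in $\Gamma$ lies in exactly one $\mathcal L_i$, and $i\le2$. Therefore
$$\prod_i\chi_i=\det.\tag{2}$$

**Step 2: the dual representation.** For $i\le2$ and $L\in\mathcal L_i$, the cyclic stabilizer of $L$ in $\bar G$ has a second fixed line. Let $L^\vee\subset V^*$ be the annihilator of that line. For $i\ge3$, assign to one $L\in\mathcal L_i$ a general line $L^\vee\subset V^*$, and extend equivariantly.

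We get equivariant bijections $L\mapsto L^\vee$ from the $\mathcal L_i$ onto distinct orbits $\mathcal L_i^\vee$. In every case $L^\vee$ pairs nontrivially with $L$.

Let $Q_i$ be a squarefree form on $V^*$ whose zero lines are $\mathcal L_i^\vee$. A reflection of $\Gamma$ fixing $L$ acts on $V^*$ as a reflection fixing $L^\vee$, with inverse determinant. By the observation above, $Q_i$ has character $\chi_i^{-1}$.

The forms $Q_i^{e_i}$ are thus $\Gamma$-invariant members of the pencil that defines $\mathbb P(V^*)/\bar G$. Write $Q_i^{e_i}=\ell_i^\vee(A^\vee,B^\vee)$ in a basis of this pencil, and use the $\ell_i^\vee$ to define $Y^\vee$. By comparison of orders, $\Gamma$ is also the group that Step 1 attaches to $V^*$. So the conclusions of Step 1 hold for $V^*$ and the $Q_i$.

**Step 3: finite covers.** For each parameter $u$ of block $i$, adjoin a root $s_u$ with $s_u^{e_i}=u$. Put
$$\sigma_i=\prod_us_u^{l_u},\qquad \rho_i=\prod_us_u^{l_u^\vee},$$
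where the products run over the parameters of block $i$. These two monomials have the same zeros.

Let $\Delta$ be the group of pairs $(\gamma,(\zeta_u))$, with $\gamma\in\Gamma$ and $\zeta_u\in\mu_{e_i}$ for $u$ in block $i$, such that the substitution $s_u\mapsto\zeta_us_u$ multiplies each $\sigma_i$ by $\chi_i(\gamma)$. It then multiplies $\rho_i$ by $\chi_i(\gamma)^{-1}$. So $\Delta$ acts, fixing the $x_i$ and $y_i$, on
$$\tilde Y=\{(v,s,x):P_i(v)=\sigma_ix_i\ \ \forall i\},\qquad \tilde Y^\vee=\{(\omega,s,y):Q_i(\omega)=\rho_iy_i\ \ \forall i\},$$
where $v\in V$ and $\omega\in V^*$.

By Step 1, $\Delta$ is an extension of the group of all $(\zeta_u)$ by $G$. Taking $G$-invariants gives
$$\mathcal O(\tilde Y)^G=k[A,B,s,x]\big/\big((\sigma_ix_i)^{e_i}-\ell_i\big).$$
Taking invariants of the $(\zeta_u)$ then gives $\mathcal O(Y)$. Thus $\tilde Y/\Delta=Y$, and likewise $\tilde Y^\vee/\Delta=Y^\vee$. The preimages of $Y^\circ$ and $(Y^\vee)^\circ$ are $\{v\ne0\}$ and $\{\omega\ne0\}$.

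**Step 4: the common torsor.** Consider the scheme of points $(v,\omega,s,x,y)$ satisfying
$$\omega(v)=1,\qquad P_i(v)=\sigma_ix_i,\qquad Q_i(\omega)=\rho_iy_i\quad(0\le i\le r).$$
At most one $\sigma_i$ vanishes at any point. Where it does, $kv\in\mathcal L_i$ and $k\omega\in\mathcal L_i^\vee$. Remove the closed sets $\{\sigma_i=0,\ k\omega\ne(kv)^\vee\}$, and call the result $\tilde E$.

Define $\omega^\perp\in V$ by $\det(\omega^\perp,\cdot)=\omega$, and put $\sigma=\prod\sigma_i$. Let $\partial$ kill $\omega,s,y$, and set
$$\partial v=\sigma\,\omega^\perp,\qquad \partial x_i=\frac{\sigma}{\sigma_i}\,(dP_i)_v(\omega^\perp).$$
This defines a $\mathbb G_a$-action. It fixes $v$ and $\omega$ where $\sigma=0$, so it preserves $\tilde E$. It commutes with $\Delta$ by (2), since $(\gamma\omega)^\perp=\gamma(\omega^\perp)/\det\gamma$.

Suppose $P_i(v)=0$. Then $\sigma_j\ne0$ for $j\ne i$, and $(dP_i)_v$ is a nonzero covector with kernel $kv$. Since $\det(\omega^\perp,v)=1$, we obtain
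$$\partial x_i\ne0\quad\text{wherever }P_i(v)=0.\tag{3}$$

The projection $\tilde E\to\{\omega\ne0\}\subset\tilde Y^\vee$ is smooth. Indeed, each equation $P_j(v)=\sigma_jx_j$ with $\sigma_j\ne0$ eliminates $x_j$. If $\sigma_i=0$, the remaining two equations have independent differentials $(dP_i)_v$ and $\omega$ in $v$.

The fibres of this projection are as follows.

- If $\sigma\ne0$, the fibre is the affine line $\{v:\omega(v)=1\}$.
- If $\sigma_i=0$, write $k\omega=L^\vee$. Then $v$ is the unique point of $L$ with $\omega(v)=1$, the $x_j$ with $j\ne i$ are determined, and $x_i$ is free.

The action is simply transitive in both cases, in the second by (3). By (T5), $\tilde E$ is a $\mathbb G_a$-torsor over $\{\omega\ne0\}$. Symmetrically, it is a $\Delta$-equivariant $\mathbb G_a$-torsor over $\{v\ne0\}\subset\tilde Y$.

In particular, the open sets $\tilde E_{v_1}$ and $\tilde E_{v_2}$ are affine, where $v_1,v_2$ are the coordinates of $v$. These coordinates generate the unit ideal, because $\omega(v)=1$. Hence $\tilde E$ is affine.

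Put $E=\tilde E/\Delta$. Over each of $\{A\ne0\}$ and $\{B\ne0\}$ in $\tilde Y$, the torsor has a slice, which can be made $\Delta$-invariant by averaging. So $E\to Y^\circ$ is a $\mathbb G_a$-torsor, and likewise $E\to(Y^\vee)^\circ$. The last assertion follows from (3), since $M_i=P_i(v)^{e_i}$. ∎

The point of the duality is the inequality $l_u^\vee\le e_i$. However large the exponent of $u$ in $Y$, the variable $u$ belongs to a platonic tuple of $Y^\vee$.

**Proposition 8.** *Fix a platonic tuple. Let a variable $\xi$ vanish at $p\in Y^\circ$. Some LND of $Y\times\mathbb A^3$ moves $\xi$ at $p$ and kills every parameter other than $\xi$.*

*Proof.* If at most two $e_i$ exceed $1$, use Lemma 6. Otherwise take $E$ from Proposition 7.

The hypersurface $W=\{At_1+Bt_2=1\}\subset Y\times\mathbb A^2$ is another affine $\mathbb G_a$-torsor over $Y^\circ$. By (T5), there are isomorphisms over $Y$
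$$(Y\times\mathbb A^3)_{At_1+Bt_2}\cong\mathbb G_m\times W\times\mathbb A^1\cong\mathbb G_m\times E\times\mathbb A^1 .$$
By (T2), it suffices to find the required LND on $E\times\mathbb A^1$.

Let $\xi$ lie in block $i$. If $\xi=x_i$, take $\partial$.

Otherwise $\xi=u$ is a parameter. Choose $\varepsilon\in E$ over $p$, and let $p^\vee\in(Y^\vee)^\circ$ be its image. Then $u(p^\vee)=0$. In the tuple $(y_j)$ of $Y^\vee$, replace $y_i$ by $u$. The new tuple is platonic, since $l_u^\vee\le e_i$.

Suppose it still has three exponents greater than $1$. Apply Proposition 7 to it. We get an affine $\mathbb G_a$-torsor $E'\to(Y^\vee)^\circ$ and an LND $\partial'$ of $E'$. This LND kills the original parameters other than $u$, and $\partial'u\ne0$ at all points over $p^\vee$. Transport it through
$$E'\times\mathbb A^1\cong E'\times_{(Y^\vee)^\circ}E\cong E\times\mathbb A^1.$$
The resulting LND moves $u$ at the points over $\varepsilon$.

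In the remaining case the new tuple is of kind I. Lemma 4 gives an LND of $Y^\vee$ that moves $u$ at $p^\vee$ and kills the other parameters. It also kills some $M_j^\vee$ with $M_j^\vee(p^\vee)\ne0$. The torsor $E$ is trivial over the affine set $\{M_j^\vee\ne0\}$. Lift the LND there and clear denominators. ∎

## 6. Tight blocks with two minimal variables

We now construct LNDs of $Y$ itself that move variables belonging to no admissible tuple. The method is to write the local model as an affine modification and then move its centre by automorphisms.

In this section $U=u_1\cdots u_\nu$, and $U_1$ is a monomial in the $u_j$ that is divisible by $U$.

**Lemma 9.** *Let $K$ be a field of characteristic zero, and let $S=\{ww'=P(z)\}$ over $K$, with $P\ne0$ and $P(0)=0$. Let $f,g\in\mathcal O(S)$ define a nonempty finite reduced scheme $Z$. Put*
$$D=\mathcal O(S)[u_1,\dots,u_\nu,\ g/U,\ f/U_1]\subset\mathcal O(S)[u_1^{\pm1},\dots,u_\nu^{\pm1}].$$
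*For every prime $\mathfrak p\subset D$ containing $u_j$, there is an LND $\delta$ of $D$ with $\delta u_j\notin\mathfrak p$.*

*Proof.* Both $S$ and the curve $f=0$ are smooth along $Z$. For any polynomial $\phi$ over $K$, there is an automorphism of $S$ that fixes $w$ and sends $z$ to $z+w\phi(w)$. There is a similar one that fixes $w'$. We use them to change coordinates.

**Step 1: general position.** We arrange that $w$ is nonzero at the geometric points of $Z$, separates them, and is étale on $f=0$ at them.

Under $z\mapsto z+tw'$, the new value of $w$ is $P(z+tw')/w'$ if $w'\ne0$, and $w+tP'(z)$ if $w'=0$. At a smooth point this is a nonzero polynomial in $t$. So we can achieve $w\ne0$ on $Z$, and then, symmetrically, $ww'\ne0$ on $Z$.

Now $(w',z)$ are coordinates near $Z$. Replace $w$ by $P(z+w'\phi(w'))/w'$. Each desired property, for one point or one pair of points, is an open condition on polynomials $\phi$ of a fixed large degree. It suffices to satisfy each condition separately over $\bar K$.

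Nonvanishing is clear. Points with different $w'$ are separated by prescribing values of $\phi$. Points with the same $w'$ are separated because $P(z_1+t)\not\equiv P(z_2+t)$ for $z_1\ne z_2$.

For a nonzero tangent vector, choose $\phi(w')$ so that $P'(z+w'\phi(w'))\ne0$. If $dw'$ kills the vector, the new $dw$ does not. Otherwise we make the new $dw$ nonzero on it by adjusting $\phi'(w')$. Since $K$ is infinite, a suitable $\phi$ exists over $K$.

**Step 2: straightening the centre.** Choose $n$ with $U_1\mid U^n$, and put $I=(f,g)$ and $I_n=(f,g^n)$. Since $U\mid U_1\mid U^n$,
$$D=\mathcal O(S)[u,\ I/U,\ I_n/U_1].$$

Let $q$ be the minimal polynomial of $w$ on $Z$. It is squarefree, and $q(0)\ne0$. By Step 1, the map $K[w]/(q^n)\to\mathcal O(S)/I_n$ is an isomorphism. Hence $z\equiv w\phi(w)\pmod{I_n}$ for some $\phi$. After a change of coordinates fixing $w$, we may assume $z\in I_n$.

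Since $\mathcal O(S)/(z,q^n)=K[w]/(q^n)$, we get $I_n=(z,q^n)$, and similarly $I=(z,q)$. Therefore
$$D=\mathcal O(S)[u,\eta,\zeta],\qquad \eta=q(w)/U,\quad\zeta=z/U_1 .$$

**Step 3: the derivation.** Write $P=z^mP_1$ with $m\ge1$ and $P_1(0)\ne0$. The relation $q(w)=U\eta$ shows that $w$ is invertible in $D$ modulo $U$, hence modulo $U_1^m$. Since $ww'=U_1^m\zeta^mP_1(U_1\zeta)$, the element $b=w'/U_1^m$ lies in $D$, and
$$wb=\zeta^mP_1(U_1\zeta).$$

Neither $w$ nor $P_1(U_1\zeta)$ lies in $\mathfrak p$. So $b\in\mathfrak p$ if and only if $\zeta\in\mathfrak p$. The substitution $z\mapsto z+U_1w$, fixing $w$ and the $u$'s, is an automorphism of $D$ that sends $\zeta$ to $\zeta+w$. Applying it if necessary, we may assume $b\notin\mathfrak p$.

In $D_b$ we can eliminate $w$. Put $Q(\zeta)=q(P_1(0)\zeta^m/b)$. Then $q(w)-Q(\zeta)$ is divisible by $U$ in $K[b^{\pm1},u,\zeta]$. After subtracting the quotient from $\eta$, we obtain
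$$D_b=K[b^{\pm1},u,\zeta,\eta']/(U\eta'-Q(\zeta)).$$

The derivative $Q'$ is invertible modulo $Q$, because $q$ is squarefree and $q(0)\ne0$. So the LND (1) of this ring satisfies $\delta u_j=Q'(\zeta)\notin\mathfrak pD_b$. Multiply it by a power of $b$. ∎

**Proposition 10.** *Let $Y$ be non-rigid, and let block $i$ be tight with at least two minimal variables. Let $J$ be a nonempty set of its non-minimal variables. For every $p\in Y_J$ and $u\in J$, some LND of $Y$ moves $u$ at $p$.*

*Proof.* Use the local model for a minimal tuple. Choose two minimal variables $x,y$ of the block. Adjoin any further minimal variables to $K$, and absorb them into $f$. Let $u_1,\dots,u_\nu$ be the non-minimal variables. Their exponents in $N$ are at least two, so
$$R=\mathcal O(S)[x,y,u]/(xyUU_1-f)=\mathcal O(\Sigma)[u,\ a/U,\ b/U_1].$$
Here $\Sigma=\{ab=f\}\subset S\times\mathbb A^2$, with $a=xU$ and $b=yU_1$. By (T2), it suffices to find an LND of $R$ with $\delta u\notin\mathfrak p_J$.

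In case (a), the polynomial $f(z)$ is squarefree and has a root in $k$. Translate that root to $0$, and apply Lemma 9 to the surface $\Sigma$ with the functions $b,a$.

Now assume $(\ast)$. Let $F$ be the component of the curve $f=0$ used to define $\mathfrak p_J$. Let $\partial_0$ be the LND of $S$ with $\partial_0w=0$ and $\partial_0z=w$. By $(\ast)$, $\partial_0f$ is not identically zero on $F$. So for $\partial=\partial_0$ or $\partial=w\partial_0$, the function $g=\partial f$ is transcendental over $K$ on $F$.

Extend $b\partial$ to an LND of $\Sigma$ by $a\mapsto g$ and $b\mapsto0$. Let $\theta$ be its exponential, extended so as to fix the $u_j$. Then $\theta^{\pm1}(a)\equiv a\pm g\pmod b$. Since $U\mid U_1$,
$$\theta(R)=\mathcal O(\Sigma)[u,\ (a+g)/U,\ b/U_1].$$

Invert the nonzero elements of $K[a]$. Then $b=f/a$, and the ring becomes
$$\mathcal O(S_{K(a)})[u,\ (a+g)/U,\ f/U_1].$$
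The scheme $\{f=a+g=0\}$ over $K(a)$ is the generic fibre of $-g$ on the reduced curve $f=0$. So it is finite, reduced and nonempty.

The prime $\theta(\mathfrak p_J)$ survives this localization. Indeed, $a,b\in\mathfrak p_J$, so $\theta^{-1}(a)\equiv-g$ modulo $\mathfrak p_J$, and $g$ is transcendental on $F$. Apply Lemma 9, clear denominators in $K[a]$, and conjugate by $\theta$. ∎

## 7. Proof of Theorem B

**Part 1.** Let $\delta\ne0$ be an LND of $Y\times\mathbb A^d$, and pass to the localization $K[\tau]$ of (T1). There $A$ and $B$ are coprime, because no height one prime of $\mathcal O(Y\times\mathbb A^d)$ contains both. Every root of $\ell_i(A,B)=M_i$ has multiplicity at least $m_i$.

By Lemma 2, the ratio $A:B$ is constant in $\tau$. Hence $A,B\in K$, so $\delta M_i=0$ for all $i$. By factorial closedness, $\delta$ kills every variable.

**A flexibility criterion.** Let $Y$ be platonic. Its units are constant. If no block is empty, this holds because $\mathcal O(Y)$ is positively graded. Otherwise a minimal tuple is of kind I, and $Y_c$ is the product of an affine space and a torus. A unit is then a scalar times a Laurent monomial in the parameters, and the sets $Y_{\{u\}}$ show that all its exponents vanish.

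For a new linear form $\ell$, we may add a block consisting of one variable $x_{r+1}=\ell(A,B)$. We call this a *trivial block*. Adding it changes neither $Y$, nor the heavy blocks, nor the frozen variables.

Let $\Omega\subsetneq Y$ be irreducible, closed and stable under the identity component of $\mathbb H$. If no variable vanishes identically on $\Omega$, then $\Omega$ is an orbit closure for reasons of dimension, and $A:B$ is constant on it. So, after adding a trivial block if necessary, some variable vanishes on $\Omega$.

A variable that vanishes at a general point of $\Omega$ vanishes on all of $\Omega$. If an LND moves it at that point, then $\Omega\times\mathbb A^d$ is not stable under that LND. Every $\operatorname{SAut}$-stable subset of $Y\times\mathbb A^d$ is a product with $\mathbb A^d$. Lemma 1 therefore shows that $Y\times\mathbb A^d$ is flexible if the following holds, also after adding trivial blocks:

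> $(\dagger)$ At every point $p\in Y_{\rm reg}$ where some variable vanishes, an LND of $Y\times\mathbb A^d$ moves one of the vanishing variables.

Outside $Y^\circ$, condition $(\dagger)$ always holds by Lemma 5.

**Parts 2 and 3.** On $Y^\circ$, condition $(\dagger)$ follows from Proposition 8 and Lemma 6 respectively, applied to a minimal tuple.

**Part 4.** Suppose no variable is frozen, and let $p\in Y_J$. If a variable of $J$ belongs to an admissible tuple, use Lemma 4. Otherwise Proposition 10 applies. So $(\dagger)$ holds with $d=0$, and $Y$ is flexible.

In general, the same two results show that no non-frozen variable lies in $\operatorname{ML}(Y)$. This includes the variables of trivial blocks.

The algebra $\operatorname{ML}(Y)$ is $\mathbb H$-stable, so it is spanned by semi-invariants. Write each monomial as $\mu\prod M_i^{a_i}$, where the product runs over the nonempty blocks and none of those $M_i$ divides $\mu$. Monomials of equal weight have the same $\mu$ and, if no block is empty, the same $\sum a_i$. Hence a semi-invariant is a monomial times a binary form in $A,B$.

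After adding trivial blocks, a semi-invariant is therefore a scalar times a product of variables. By factorial closedness, $\operatorname{ML}(Y)$ is contained in the algebra generated by the frozen variables. These are parameters of a minimal tuple, so they are algebraically independent.

Conversely, let $u$ be frozen, with exponent $l$. Let $x$ be the unique minimal variable of its block, with exponent $m$. We follow [GS].

Replacing $x$ by $x^3$ in the equations gives a rigid trinomial variety, by the criterion of [EGS]. Indeed, a tight light block becomes heavy and not even, while a tight even block stays heavy and ceases to be even. An LND of $Y$ that kills $x$ extends to this variety. Hence no nonzero LND of $Y$ kills $x$.

Grade $\mathcal O(Y)$ by $\deg u=m$ and $\deg x=-l$, with all other variables of degree zero. Homogeneous elements of negative degree are divisible by $x$, and those of positive degree by $u$.

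Let $\delta\ne0$ be an LND, with lowest component $\delta_0$. If $\deg\delta_0\le0$, then $x\mid\delta_0x$, so $\delta_0x=0$, which is impossible. Thus all components of $\delta$ have positive degree. It follows that $u\mid\delta u$, and so $\delta u=0$. Hence $u\in\operatorname{ML}(Y)$, and in particular $Y$ is not flexible. ∎

## 8. Proof of Theorem A

We use the following form of the Cox construction, from [HW, Theorem 1.8 and Corollary 1.9] and [ADHL, §1.6]. Suppose that $C\cong\mathbb P^1$ and $\mathcal O(X)^\times=k^\times$. Then $X$ is rational, its class group is finitely generated, and
$$X=\hat X/\!/H,\qquad \hat X=Y\times\mathbb A^d,\qquad T=(\mathbb H\times\mathbb G_m^d)/H,$$
where $Y$ is as in §1 and $H\subset\mathbb H\times\mathbb G_m^d$ is a closed subgroup. The preimage $\hat X_0$ of $X_{\rm reg}$ has complement of codimension at least two, and $\hat X_0\to X_{\rm reg}$ is an $H$-torsor.

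The map $\pi$ is induced by $A:B$, and its multiplicities can be computed on $\hat X_0$. So $m_p=m_i$ at the zero of $\ell_i$, and $m_p=1$ at all other points. The inequality in (3) thus says that $Y$ is platonic.

**(1) ⇒ (2).** Choose $\mathbb G_a$-actions whose fields span the tangent space at a smooth point of $X\times\mathbb A^n$. Apply them successively to that point and project to $X_{\rm reg}$. This gives a dominant morphism from an affine space.

**(2) ⇒ (3).** Units are constant and $C$ is rational, so the Cox construction applies.

If $A=B=0$ at some point of $\hat X_0$, then $h\le2$ by Lemma 5, and $Y$ is platonic. Otherwise $\pi$ is a morphism on $X_{\rm reg}$. Choose a line in $\mathbb A^N$ on which the induced map to $\mathbb P^1$ is nonconstant. Prime divisors on $X_{\rm reg}$ are Cartier, so every point of this line over $p$ has multiplicity at least $m_p$. Lemma 2 gives the inequality.

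**(3) ⇒ (1).** Let $z_1,\dots,z_n$ be the variables of $\hat X$, including the coordinates of $\mathbb A^d$. Let $H$ act on $\mathbb A^{n+1}$, with coordinates $\theta_0,\dots,\theta_n$, so that $\theta_j$ has the weight of $z_j$ for $j\ge1$ and $\Theta=\theta_0\cdots\theta_n$ is invariant. Put
$$X'=(\hat X\times\mathbb A^{n+1})/\!/H,\qquad \mathcal V=(\hat X_0\times\mathbb A^{n+1})/H .$$

The variety $X'$ is normal and affine. Its open subset $\mathcal V$ is a direct sum of line bundles over $X_{\rm reg}$. The complement of $\mathcal V$ has codimension at least two, because its full preimage in $\hat X\times\mathbb A^{n+1}$ does. In particular, the units of $X'$ are constant.

*Claim: every point of $\mathcal V\times\mathbb A^3$ is flexible in $X'\times\mathbb A^3$.*

We apply Lemma 1 to the identity component of $\mathbb H\times\mathbb G_m^d\times\mathbb G_m^{n+1}$. Suppose that a proper irreducible closed subset $\Omega'$ meets $\mathcal V\times\mathbb A^3$ and is stable under this torus and under $\operatorname{SAut}$.

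For $g\in\mathcal O(\hat X)$ of the same weight as $\theta_j$, the LND $g\,\partial/\partial\theta_j$ descends to $X'$. These LNDs give all translations by sections of $\mathcal V$. Such translations are transitive on the fibres, since $X_{\rm reg}$ is quasi-affine. So $\Omega'\cap(\mathcal V\times\mathbb A^3)$ is the full preimage of an irreducible $T$-stable closed subset $\Omega\subsetneq X_{\rm reg}$.

Let $\hat\Omega\subset\hat X_0$ be the preimage of $\Omega$, and let $p$ be a general point of it. The group $H$ permutes the components of $\hat\Omega$ transitively. So every variable that vanishes at $p$ vanishes on $\hat\Omega$. As in §7, there is such a variable, possibly that of an added trivial block.

Number the blocks so that the empty one, if any, is block $0$. On $X'_\Theta$ put
$$z_j'=\frac{z_j}{\theta_j},\qquad (A',B')=\frac{(A,B)}{M_0(\theta)},\qquad \lambda_i=\frac{M_i(\theta)}{M_0(\theta)} .$$
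With $\Lambda=k[\theta_0^{\pm1},\dots,\theta_n^{\pm1}]^H$, we have
$$\mathcal O(X'_\Theta)=\Lambda[A',B',z']\big/\big(\lambda_iM_i(z')-\ell_i(A',B')\big).$$
For an added trivial block, the primed variable is $\ell(A',B')$ and the coefficient $\lambda$ is $1$.

Let $Y^+$ be the trinomial variety obtained from $Y$ by adding a variable $\lambda_i$ of exponent one to each nonempty block. The last formula says that $X'_\Theta$ is the base change of $Y^+\times\mathbb A^d$ along $k[\lambda]\to\Lambda$. The point $p'\in X'_\Theta$ given by $(p,\theta=1)$ maps to $p^+=(p,\lambda=1)$.

There is a $k[\lambda]$-linear LND of $Y^+\times\mathbb A^d\times\mathbb A^3$ that moves, at $p^+$, a variable $\xi$ vanishing at $p$:

- If a coordinate of $\mathbb A^d$ vanishes at $p$, take the corresponding partial derivative.
- If $A=B=0$ at $p$, take the tuple of Lemma 5 for $Y$, and the derivation (I) for that tuple on $Y^+$.
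- Otherwise, a minimal tuple of $Y$ is a platonic tuple of $Y^+$ for which the $\lambda_i$ are parameters. Apply Proposition 8.

By base change and (T2), we obtain an LND $\delta$ of $X'\times\mathbb A^3$ such that $\delta\xi'$ is nonzero at a point over $p'$. That point lies in $\Omega'$, while $\xi'$ vanishes on $\Omega'\cap\{\Theta\ne0\}$. This contradicts the stability of $\Omega'$ and proves the claim.

So $\mathcal V\times\mathbb A^3$ lies in the open $\operatorname{SAut}$-orbit of $X'\times\mathbb A^3$, with complement of codimension at least two. By (T4) it is flexible. It is a vector bundle over $X_{\rm reg}$, so $X$ is stably flexible by Theorem C. ∎
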